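\documentclass[a4paper,aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Beyond the TOV equation: sharp mass bounds for static sources without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised TOV equation implies that static perfect fluids with planar or
hyperbolic symmetry, and vanishing central mass, violate the weak energy
condition (WEC). We remove the symmetry of the source and the perfect fluid
hypothesis, allow any cosmological constant $\Lambda$, and find the exact extent
of this obstruction. A vacuum exterior with closed leaves of constant curvature,
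mass parameter $m$ and boundary radius $Y_b$ has a smooth compact static source
obeying the null energy condition (NEC) if and only if $m\ge0$ in the spherical
and planar cases, and $m>-Y_b/3$ in the hyperbolic case. In particular, for
$\Lambda\ge0$ every such source of a planar or hyperbolic field violates even the
NEC, whatever its topology and even if it contains black holes. For $\Lambda<0$
we construct horizonless sources of every genus that obey the WEC. We also prove
the sharp Buchdahl--Andr\'easson compactness bound with no symmetry assumption on
the interior, and the corresponding sharp redshift bound with no symmetry
assumption at all.
\end{abstract}

\maketitle

\section{Introduction}

The Tolman--Oppenheimer--Volkoff (TOV) equation \cite{TOV} restricts the
gravitational fields that matter at rest can produce. Maciel, Le Delliou and
Mimoso \cite{MLM} wrote it in a form valid for perfect fluids foliated by
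spheres, planes or hyperbolic planes, of curvature $\epsilon=1,0,-1$ and warp
factor $Y$. They observed that a static region needs $\epsilon-2\mu/Y>0$, where
$\mu$ is a mass parameter with $\ud\mu/\ud Y=4\pi\rho Y^2$. If $\mu$ vanishes at
$Y=0$, the nonspherical solutions therefore contain negative energy density, and
violate the weak energy condition (WEC). Similar conclusions are known for
reflection symmetric sources of Taub's planar vacuum \cite{DK,SWS}, and for
anisotropic or charged hyperbolic fluids \cite{HDO,charged}.

All these arguments integrate ordinary differential equations, so the matter has
to share the symmetry of the field outside it. For $\epsilon\le0$ this is a
severe restriction, since such leaves cannot shrink to a regular centre. A smooth
compact body bounded by a torus, or by a surface of higher genus, must break the
symmetry. It is thus unclear whether the violation is forced by the exterior
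field or by the ansatz for its source. The same question arises for the upper
bound on the mass of a spherical star. Buchdahl's inequality $2m/Y_b<8/9$
\cite{Buchdahl} was extended to anisotropic matter by Andr\'easson
\cite{Andreasson} (see also \cite{KS}), but the proofs known to us all assume
spherical symmetry throughout.

Here we answer both questions. We show that a vacuum exterior with mass parameter
$m$, starting at $Y=Y_b$, has a smooth compact static source obeying the null
energy condition (NEC) if and only if
\begin{equation}
 m\ge0\quad(\epsilon=1,0),\qquad\qquad m>-\frac{Y_b}{3}\quad(\epsilon=-1).
 \label{eq:main}
\end{equation}
The cosmological constant $\Lambda$, the stresses and the topology of the source
are arbitrary. For $\Lambda\ge0$ no static planar or hyperbolic exterior
satisfies Eq.~\eqref{eq:main}. Hence the conclusion of Ref.~\cite{MLM} survives
the loss of symmetry, and improves from a violation of the WEC to a violation of
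the NEC. We prove this improvement for the singular centres allowed in
Ref.~\cite{MLM} as well. For $\Lambda<0$ the conclusion fails, and we construct
sources for the whole range \eqref{eq:main}. Finally, we remove the symmetry
assumption from Andr\'easson's bound.

The closest results without symmetry that we know of are those of Galloway, Surya
and Woolgar \cite{GSW} on static, asymptotically locally anti-de Sitter vacua of
negative mass. They exploit the convexity of distant surfaces in the optical
metric, and the same convexity drives our obstruction. Static spaces obeying the
NEC, also called substatic, have a comparison and splitting theory
\cite{BF,CFMR}. Our lower bound uses the integral formula of Li and Xia \cite{LX}
for such spaces, which we apply to closed forms that are not exact, in the manner
of Bochner and Yano \cite{Yano}. Testing formulas of this kind with boundary data
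is an idea found in Refs.~\cite{MW,KM}. The necessity of $m\ge0$ for $\epsilon=1$
follows readily from those methods (compare also Ref.~\cite{PSW}), and is
included to complete the picture. Our upper bounds use the conformal method of
static uniqueness theory \cite{BM,LM}. To our knowledge, the characterisation
\eqref{eq:main} for $\epsilon\le0$ and the upper bounds without symmetry are new.

The paper is arranged as follows. Section~\ref{sec:defs} fixes the setting and
relates it to the TOV equation. Section~\ref{sec:forms} gives an identity for
closed one-forms, which becomes a formula for the mass in Sec.~\ref{sec:mass}.
The conditions for equilibrium are derived in Sec.~\ref{sec:equil}, and the
sources are constructed in Sec.~\ref{sec:solutions}.

\section{Assumptions and Definitions}\label{sec:defs}

We consider static metrics $\ud s^2=-N^2\ud t^2+h$ solving
$G_{ab}+\Lambda g_{ab}=8\pi T_{ab}$. The static observers measure a density
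$\rho$, a stress tensor $P_{ij}$ and a mean pressure $P=h^{ij}P_{ij}/3$. With
curvatures and derivatives referring to $h$, the field equations give
\begin{gather}
 R=16\pi\rho+2\Lambda,\qquad \Delta N=[4\pi(\rho+3P)-\Lambda]N,
 \label{eq:scalar}\\
 Q_{ij}:=R_{ij}-\frac{\nabla_i\nabla_jN}{N}+\frac{\Delta N}{N}h_{ij}
 =8\pi(\rho h_{ij}+P_{ij}).\label{eq:Q}
\end{gather}
The NEC is the statement $Q\ge0$, which does not involve $\Lambda$. The WEC is
the NEC together with $\rho\ge0$.

A \emph{body} is a compact, connected, orientable three-manifold $\Omega$ with
smooth $h$ and $N$. Its boundary consists of a nonempty outer surface $\Sigma$
and possibly some horizons, and $N>0$ away from the horizons. A horizon is a
regular bifurcation surface: near it $h=\ud x^2+s_x$, where $s_x$ and $N/x$ are
smooth and even in $x$, and $N/x$ equals a constant $\kappa>0$ at $x=0$.

On $\Sigma$, let $e$ be the outward unit normal, $s$ the induced metric, $\II$
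the second fundamental form and $H=\tr\II$, positive for a Euclidean ball. We set
\begin{equation}
 \mathcal A=e(\ln N),\qquad \mathcal C=\II-\mathcal A\,s.
\end{equation}
Up to a positive factor, $\mathcal C$ is the second fundamental form of $\Sigma$
in the optical metric $N^{-2}h$.

Let $\gamma$ be a metric of constant curvature $\epsilon$ on a closed, connected,
orientable surface. For $\epsilon\le0$, closed leaves amount to periodic boundary
conditions on the plane or the hyperbolic plane. An \emph{exterior} is the static
region extending outwards from $Y=Y_b>0$ in the Kottler vacuum
\begin{equation}
 \ud s^2=-V\ud t^2+\frac{\ud Y^2}{V}+Y^2\gamma,\qquad
 V=\epsilon-\frac{2m}{Y}-\frac{\Lambda Y^2}{3},\qquad V_b:=V(Y_b)>0.
 \label{eq:kottler}
\end{equation}
A \emph{source} is a body that replaces the region $Y<Y_b$, with continuous first
and second fundamental forms at the junction. On its outer surface $s=Y_b^2\gamma$
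and
\begin{equation}
 N=\sqrt{V_b},\qquad H=\frac{2N}{Y_b},\qquad
 \mathcal C=\frac{\epsilon Y_b-3m}{NY_b^2}\,s.\label{eq:data}
\end{equation}
The sources built in Sec.~\ref{sec:solutions} match to all orders.

We shall need $Q$ for metrics of the form
\begin{equation}
 \ud s^2=-V(r)\ud t^2+\frac{\ud r^2}{V(r)}+s_r,\label{eq:collar}
\end{equation}
where $s_r$ is any family of metrics on a surface, with Gauss curvature $K$. A
prime denotes $\partial_r$. Put $\chi=\frac12s^{-1}s'$ and $\theta=\tr\chi$. The
leaves have shape operator $\sqrt V\chi$ and $\mathcal A=V'/(2\sqrt V)$. The
Riccati, Codazzi and Gauss equations give the normal, mixed and tangential parts
of $Q$:
\begin{subequations}\label{eq:Qcollar}
\begin{gather}
 Q(e,e)=-V(\theta'+|\chi|^2),\qquad
 Q(e,\cdot)^{\top}=\sqrt V\,(\dv\chi-\ud\theta),\\
 Q^{\top}=\left(K+\tfrac12V''+\tfrac12V'\theta\right)I-V'\chi-V(\chi'+\theta\chi).
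\end{gather}
\end{subequations}
In the symmetric case $s_r=Y(r)^2\gamma$, with radial and tangential pressures
$P_r$ and $P_\perp$, these reduce to the familiar equations
\begin{equation}
 -VY''=4\pi Y(\rho+P_r),\qquad J'+2\epsilon=16\pi Y^2(\rho+P_\perp),\qquad
 J:=Y^4\left(\frac{V}{Y^2}\right)'.\label{eq:sym}
\end{equation}
The NEC then says that $Y$ is concave and $J+2\epsilon r$ is nondecreasing. In
the exterior, $r=Y$ and $J=2(3m-\epsilon Y)$.

To make contact with Ref.~\cite{MLM}, take $\Lambda=0$ and define $\mu$ by
$VY'^2=\epsilon-2\mu/Y$. The $tt$ and $rr$ field equations read
\begin{equation}
 \frac{\ud\mu}{\ud Y}=4\pi\rho Y^2,\qquad
 JY'=2\left(3\mu+4\pi P_rY^3-\epsilon Y\right),\label{eq:Jmu}
\end{equation}
and substitution in Eq.~\eqref{eq:sym} yields
\begin{equation}
 \frac{\ud P_r}{\ud Y}=-(\rho+P_r)\frac{\mu+4\pi P_rY^3}{Y(\epsilon Y-2\mu)}
 +\frac{2(P_\perp-P_r)}{Y}.
\end{equation}
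For $P_\perp=P_r$ this is the unified TOV equation. It can therefore be read as a
Gauss law for $J$, with a null component of $T_{ab}$ as its source. We now look
for a law of this kind that needs no symmetry.

\section{Closed One-Forms}\label{sec:forms}

For a closed one-form $\eta$ on a body, identified with a vector field through
$h$, define the symmetric tensor
\begin{equation}
 W=N\nabla\eta+\ud N\otimes\eta+\eta\otimes\ud N,\qquad
 \tr W=N^{-1}\dv(N^2\eta).\label{eq:W}
\end{equation}
On $\Sigma$ we write $\eta=\tau+\eta_e\,e$, with $\tau$ tangential. For exact
$\eta$ the next identity is equivalent to that of Ref.~\cite{LX}.

\begin{proposition}\label{prop:identity}
If $\ud\eta=0$ and $\dv(N^2\eta)=0$, then
\begin{equation}
 \int_\Omega\left[N|W|^2+N^3Q(\eta,\eta)\right]
 =-\oint_\Sigma\left[N^3\mathcal C(\tau,\tau)
 +2N\eta_e\dv_\Sigma(N^2\tau)+N^3H\eta_e^2\right].\label{eq:identity}
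\end{equation}
Moreover, if $W\equiv0$ and $\eta$ vanishes at a point of $\Sigma$, then
$\eta\equiv0$.
\end{proposition}

\begin{proof}
Write $\eta_{ij}=\nabla_i\eta_j=\eta_{ji}$, and denote derivatives of $N$ by
indices. Then
\begin{align*}
 \nabla^iW_{ij}&=N\nabla^i\eta_{ij}+2N^i\eta_{ij}+\eta_j\Delta N
 +N_j\dv\eta+N_{ij}\eta^i,\\
 \nabla_j\tr W&=N\nabla_j\dv\eta+2N^i\eta_{ij}+N_j\dv\eta+2N_{ij}\eta^i.
\end{align*}
The second line vanishes, and
$\nabla^i\eta_{ij}-\nabla_j\dv\eta=R_{ij}\eta^i$. Subtracting gives
$\nabla^iW_{ij}=NQ_{ij}\eta^i$. The symmetric part of $\nabla(N^2\eta)$ is $NW$,
so
\begin{equation}
 \nabla^i(N^2W_{ij}\eta^j)=N|W|^2+N^3Q(\eta,\eta).\label{eq:gauss}
\end{equation}
The flux through a horizon is zero because $N=0$ there. On $\Sigma$, the
condition $\tr W=0$ gives $W(e,\eta)=W(e,\tau)-\eta_e\tr_\Sigma W$, where
\[
 W(e,\tau)=\tau(N\eta_e)-N\mathcal C(\tau,\tau),\qquad
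 \tr_\Sigma W=N^{-1}\dv_\Sigma(N^2\tau)+NH\eta_e.
\]
Integrating Eq.~\eqref{eq:gauss}, and integrating $N^2\tau(N\eta_e)$ by parts on
$\Sigma$, we obtain Eq.~\eqref{eq:identity}. Lastly, $W=0$ is a linear
homogeneous ordinary differential equation for $\eta$ along each curve in the
connected set $\{N>0\}$. This proves the second claim.
\end{proof}

For a plane symmetric metric, with $\eta$ the differential of a Cartesian
coordinate on the leaves, Eq.~\eqref{eq:gauss} is equivalent to the equation for
$J'$ in \eqref{eq:sym}. In general, suitable forms are supplied by the topology
of the body.

\begin{proposition}\label{prop:hodge}
Given a smooth closed one-form $\eta_0$, there is a smooth $u$ such that
$\eta=\eta_0+\ud u$ satisfies $\dv(N^2\eta)=0$. One may either prescribe $u$ on
$\Sigma$ or require $\eta_e=0$.
\end{proposition}

\begin{proof}
Minimise $\int_\Omega N^2|\eta_0+\ud u|^2$, with prescribed or free values on
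$\Sigma$. Without horizons these are the standard Dirichlet and Neumann problems
for a uniformly elliptic operator.

If there are horizons, first add to $\eta_0$ an exact form supported near them,
so that close to each horizon it is a pullback from that horizon. There
$h+\kappa^{-2}N^2g_{S^2}$ is a smooth five-dimensional metric, in which $x=0$ is
an interior axis. On $SO(3)$-invariant functions its volume element is a constant
multiple of $N^2\ud\mathrm{vol}_h$, and its Laplacian is
$N^{-2}\dv(N^2\nabla\,\cdot\,)$. Rellich's theorem in these charts gives the
weighted Poincar\'e inequality, and hence a minimiser. Interior regularity in the
same charts makes it smooth up to the horizons.
\end{proof}

We also use a standard consequence of Poincar\'e--Lefschetz duality. For a
compact orientable three-manifold $X$,
\begin{equation}
 \dim\,\mathrm{Im}\left[H^1(X;\mathbb R)\to H^1(\partial X;\mathbb R)\right]
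 =\tfrac12\dim H^1(\partial X;\mathbb R).\label{eq:half}
\end{equation}

\section{Mass-Energy}\label{sec:mass}

The formula $m=4\pi\int\rho Y^2\ud Y$ has no meaning in a body without symmetry.
The following one replaces it for all three values of $\epsilon$. We write
$\epsilon_+=\max(\epsilon,0)$ and $\epsilon_-=\min(\epsilon,0)$.

\begin{theorem}\label{thm:mass}
Every source of the exterior \eqref{eq:kottler} carries a closed one-form $\eta$,
with $\oint_\Sigma|\tau|^2=Y_b^2/V_b$, such that
\begin{equation}
 3m-\epsilon_-Y_b=\int_\Omega\left[N^3Q(\eta,\eta)+N|W|^2\right]
 +\oint_\Sigma N^3H\left(\eta_e+\frac{\dv_\Sigma\tau}{H}\right)^2.
 \label{eq:mass}
\end{equation}
\end{theorem}

\begin{proof}
If $\epsilon=1$, apply Proposition~\ref{prop:hodge} with $\eta_0=0$ and with
$u|_\Sigma$ a spherical harmonic of degree one.

If $\epsilon\le0$, then $\Sigma$ has positive genus. Fill each horizon
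topologically with a handlebody, apply Eq.~\eqref{eq:half}, and restrict to
$\Omega$. This gives a closed $\eta_0$ whose pullback to $\Sigma$ is not exact.
By the Hodge theorem on $\Sigma$, we can prescribe $u|_\Sigma$ in
Proposition~\ref{prop:hodge} so that $\tau$ is a nonzero harmonic form.

In both cases $\oint(\dv_\Sigma\tau)^2=2\epsilon_+Y_b^{-2}\oint|\tau|^2$, and we
can normalise $\eta$ as stated. Since $N$ and $H$ are constant on $\Sigma$,
completing the square in Eq.~\eqref{eq:identity} shows that the right side of
Eq.~\eqref{eq:mass} equals
\[
 N^3\oint_\Sigma\left[\frac{(\dv_\Sigma\tau)^2}{H}-\mathcal C(\tau,\tau)\right]
 =\frac{V_b}{Y_b^2}\left(\epsilon_+Y_b-\epsilon Y_b+3m\right)
 \oint_\Sigma|\tau|^2=3m-\epsilon_-Y_b,
\]
where we used Eq.~\eqref{eq:data}.
\end{proof}

If $n^a$ is the static four-velocity, then $k^a=|\eta|n^a+\eta^a$ is null and
$Q(\eta,\eta)=8\pi T_{ab}k^ak^b$. Thus $3m-\epsilon_-Y_b$ is a weighted integral
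of null energy plus two nonnegative terms.

\section{Equilibrium Conditions}\label{sec:equil}

\subsection{Lower bound on the mass}

We can now state our main result.

\begin{theorem}\label{thm:main}
Fix an exterior \eqref{eq:kottler}, with any $\Lambda$ and any closed leaf
$(\Sigma,\gamma)$.
\begin{enumerate}
\item[(i)] It has a source obeying the NEC if and only if Eq.~\eqref{eq:main}
holds. The source can then be chosen without horizons.
\item[(ii)] For $\epsilon=1$ and $\epsilon=0$, the same is true of the WEC.
\item[(iii)] If $\Lambda\ge0$ and $\epsilon\le0$, every source violates the NEC.
More precisely,
\begin{equation}
 8\pi\int_\Omega N^3T_{ab}k^ak^b\le3m-\epsilon Y_b<0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity and of (iii)]
Under the NEC, Eq.~\eqref{eq:mass} gives $3m\ge\epsilon_-Y_b$. Suppose that
equality holds with $\epsilon=-1$. Then $W=0$ and, since $\tau$ is harmonic,
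$\eta_e=0$. As $\Sigma$ has nonzero Euler characteristic, $\tau$ has a zero.
Proposition~\ref{prop:identity} then gives $\eta\equiv0$, contrary to its
normalisation.

If $\Lambda\ge0$ and $\epsilon\le0$, then $V_b>0$ implies $2m<\epsilon Y_b$.
Hence $3m<\frac32\epsilon Y_b\le\epsilon Y_b$, and Eq.~\eqref{eq:mass} gives (iii).
\end{proof}

The existence statements are proved in Sec.~\ref{sec:solutions}. The obstruction
in (iii) does not need an exactly symmetric exterior either.

\begin{proposition}\label{prop:sphere}
If a body obeys the NEC and $\mathcal C$ is positive definite on $\Sigma$, then
every component of its boundary is a sphere.
\end{proposition}

\begin{proof}
Represent a class in $H^1(\Omega;\mathbb R)$ as in Proposition~\ref{prop:hodge},
with $\eta_e=0$. The left side of Eq.~\eqref{eq:identity} is nonnegative and the
right side is $-\oint N^3\mathcal C(\tau,\tau)$. So $W=0$ and $\tau=0$, whence
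$\eta\equiv0$. Thus $H^1(\Omega;\mathbb R)=0$, and Eq.~\eqref{eq:half} gives the
claim.
\end{proof}

By Eq.~\eqref{eq:data}, this covers all small static deformations of the
exteriors in (iii). It also covers slabs with such an exterior on each side, with
or without the reflection symmetry of Refs.~\cite{DK,SWS}.

Once the symmetry is broken, the density $\rho$ need not be negative. For
instance, join the exterior with $\epsilon=\Lambda=0$ to a flat solid torus of
radius $a$, with constant $N$, through a thin shell. This is possible when the
boundary leaf has a simple closed geodesic of length $2\pi a$. The surface
density $(1/a-2\sqrt{V_b}/Y_b)/8\pi$ is positive for small $a$, and the NEC fails
because the tension along the axis exceeds it.

\subsection{Singular centres}

The configurations of Ref.~\cite{MLM} extend to $Y=0$ and are not compact bodies.
When they have a surface, they too violate the NEC.

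\begin{proposition}
Let $\Lambda=0$ and $\epsilon\le0$. Consider a symmetric static metric on
$0<Y\le Y_b$, with $Y'>0$ and with open or closed leaves. If $P_r(Y_b)\le0$ and
$\mu\to0$ as $Y\to0$, then the NEC is violated.
\end{proposition}

\begin{proof}
Since $2\mu<\epsilon Y$, Eq.~\eqref{eq:Jmu} gives $JY'=-2c<0$ at $Y_b$. Under the
NEC, Eq.~\eqref{eq:sym} makes $J$ nondecreasing and $Y'$ nonincreasing, so
$JY'\le-2c$ everywhere. Therefore
\[
 Y\frac{\ud\mu}{\ud Y}=4\pi\rho Y^3\ge-4\pi P_rY^3\ge c+3\mu-\epsilon Y\ge\frac c2
\]
for small $Y$. This forces $\mu\to-\infty$ as $Y\to0$, a contradiction.
\end{proof}

A positive $\Lambda$ is covered by including it in $T_{ab}$.

\subsection{Upper bound on the mass}

In this subsection $\Lambda=0$, there are no horizons, and
\begin{equation}
 3P\le w\rho\label{eq:w}
\end{equation}
for a constant $w>0$. Collisionless matter satisfies this with $w=1$, and the
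dominant energy condition implies it with $w=3$. In spherical symmetry it is the
hypothesis of Ref.~\cite{Andreasson}, where $\rho\ge0$ and $P_r\ge0$ are also
assumed.

We use the theorem of Shi and Tam \cite{ST}. Suppose that a compact
three-manifold has nonnegative scalar curvature, and that its boundary has
positive Gauss and mean curvatures. Then $\oint H\le\oint H_0$, where $H_0$ is
the mean curvature of the isometric embedding of the boundary in $\mathbb R^3$.
Equality holds only for a Euclidean domain.

\begin{theorem}\label{thm:buchdahl}
Let a body satisfy Eq.~\eqref{eq:w}. Suppose that $\Sigma$ has positive Gauss
curvature, that $N$ is constant on it, and that $H+2\mathcal A/(1+w)>0$. Then
\begin{equation}
 \oint_\Sigma\left(H+\frac{2\mathcal A}{1+w}\right)\le\oint_\Sigma H_0,
 \label{eq:ST}
\end{equation}
with equality only if $N$ is constant in $\Omega$. In particular, every source of
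the Schwarzschild exterior that satisfies Eq.~\eqref{eq:w}, symmetric or not,
obeys
\begin{equation}
 0\le\frac{2m}{Y_b}<1-\frac{1}{(1+2w)^2}.\label{eq:BA}
\end{equation}
\end{theorem}

\begin{proof}
Normalise $N=1$ on $\Sigma$. Put $\alpha=1/(2+2w)$, $\phi=N^\alpha$ and
$\tilde h=\phi^4h$. From $\phi^5\tilde R=R\phi-8\Delta\phi$ and
Eq.~\eqref{eq:scalar},
\[
 \phi^4\tilde R=\frac{16\pi}{1+w}(w\rho-3P)+8\alpha(1-\alpha)|\nabla\ln N|^2\ge0.
\]
The boundary metric is unchanged and $\tilde H=H+4\alpha\mathcal A$. The
Shi--Tam theorem gives Eq.~\eqref{eq:ST}. Equality requires $\tilde R=0$, and so
$\nabla N=0$.

For the Schwarzschild exterior put $x=\sqrt{1-2m/Y_b}$. Then $Y_bH=2x$,
$Y_b\mathcal A=(1-x^2)/(2x)$ and $Y_bH_0=2$, so that
\[
 Y_b\tilde H=\frac{(1+2w)x^2+1}{(1+w)x}>0.
\]
Equation~\eqref{eq:ST} becomes $(x-1)[(1+2w)x-1]\le0$. Equality is possible only
if $\mathcal A=0$, that is, if $x=1$. Hence $1/(1+2w)<x\le1$.
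\end{proof}

For $w=1$ the bound \eqref{eq:BA} is $8/9$. In terms of the redshift $z=1/N-1$
seen from infinity, it says that $z<2w$ at the surface. In this form it holds for
any shape.

\begin{theorem}\label{thm:redshift}
Let $h$ be complete, without boundary, and with one asymptotically flat end on
which $N\to1$. Suppose that the matter has compact support and satisfies
$\rho\ge0$ and Eq.~\eqref{eq:w}. Unless the spacetime is flat, there is a point
where $\rho>0$ and $z<2w$.
\end{theorem}

\begin{proof}
As in Ref.~\cite{BM}, take $\phi=(1+N)/2$ and $\tilde h=\phi^4h$. This metric is
complete and asymptotically flat. In a static vacuum end $N=1-M/r+O(r^{-2})$,
with the corresponding decay of derivatives, where $M$ is the ADM mass
\cite{Beig,BM}. Hence $\tilde h$ has zero mass. Equation~\eqref{eq:scalar} gives
\begin{equation}
 \phi^5\tilde R=8\pi N(z\rho-6P).\label{eq:z}
\end{equation}
Suppose that $z\ge2w$ wherever $\rho>0$. Then $\tilde R\ge0$, and the rigidity
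part of the positive mass theorem \cite{SY} makes $\tilde h$ flat. So $6P=z\rho$.
On the open set $\{\rho>0\}$ this forces $z=2w$, and thus $\Delta N=0$. But
Eq.~\eqref{eq:scalar} gives $\Delta N=4\pi(1+w)\rho N>0$ there, so the set is
empty. Then $\rho=P=0$ everywhere, $N$ is harmonic and equal to $1$, and
$h=\tilde h$ is flat.
\end{proof}

Both bounds are sharp. Let $u$ be the harmonic function outside a smooth bounded
domain of $\mathbb R^3$ which tends to $0$ at infinity and equals $1$ on the
domain. Put $U=1+f(u)$, where $f$ is smooth, concave and nondecreasing,
proportional to $u$ for $u\le1-\delta$, and equal to $w/(1+w)$ near $u=1$. Take
$h=U^4h_{\rm Eucl}$ and $N=2/U-1$. Since $U$ is superharmonic, $\rho\ge0$. Since
$\tilde h$ is flat, Eq.~\eqref{eq:z} gives $6P=z\rho$, and $z\le2w$ gives
Eq.~\eqref{eq:w}. As $\delta\to0$, $z\to2w$ uniformly on $\{\rho>0\}$. When the
domain is a round ball, the region $u<1-\delta$ is the Schwarzschild vacuum in
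isotropic coordinates. These spherical examples satisfy the hypotheses of both
theorems and approach both bounds.

\section{Interior Solutions}\label{sec:solutions}

We now construct the sources promised in Theorem~\ref{thm:main}. In each case we
give a smooth metric and read $T_{ab}$ from the field equations.

\subsection{Spherical and planar exteriors}\label{sec:planar}

Let $\epsilon\in\{1,0\}$ and $m\ge0$. We start from a nearly incompressible
profile. Choose a smooth nonincreasing $\rho(Y)\ge0$ that equals a constant
$\rho_0$ for $Y\le Y_b-\delta$ and vanishes for $Y\ge Y_b$. Normalise it so that
$\mu(Y)=4\pi\int_0^Y\rho\,y^2\ud y$ equals $m$ at $Y_b$. In
Eq.~\eqref{eq:kottler}, replace $m$ by $\mu(Y)$.

As $\delta\to0$, $\mu/Y^3\to m/Y_b^3$ uniformly on $(0,Y_b]$. For small $\delta$,
$V_b>0$ therefore gives
\[
 \frac{2\mu}{Y^3}+\frac\Lambda3<\frac{\epsilon}{Y_b^2}\le\frac{\epsilon}{Y^2},
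\]
so $V>0$. The density is $\rho$, and Eq.~\eqref{eq:sym} gives $\rho+P_r=0$ and
$\rho+P_\perp=-Y\rho'/2\ge0$. The WEC holds. For $Y\le Y_b-\delta$ we have
$V=\epsilon-\Lambda_0Y^2/3$, where $\Lambda_0=\Lambda+8\pi\rho_0\ge\Lambda$. If
$\epsilon=1$, the centre is regular and we are done.

If $\epsilon=0$, then $\Lambda_0=-3/L^2<0$ and the inner region is an anti-de
Sitter cusp. We replace the cusp by a solid torus, which is the topology of the
Horowitz--Myers soliton \cite{HM}. Consider
\begin{equation}
 \ud s^2=\frac{-\ud t^2+\ud\xi^2+\ud x^2+\ell^2\ud\varphi^2}{\omega^2},\qquad
 \omega=1-a\int_0^x(1-\psi),\qquad \ell=\int_0^x\omega^2\psi,\label{eq:cap}
\end{equation}
on the region $x\ge0$, $\omega>0$. Here $\varphi$ has period $2\pi$ and
$0<a\le1/5$. The function $\psi(x)$ is smooth and nonincreasing, with $\psi=1$
near $0$ and $\psi=0$ for $x\ge1$. Near the axis $x=0$ the metric is flat.

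Let $\hat h=\omega^2h$ be the optical metric. The conformal transformation law
for the Ricci tensor gives $Q=\widehat{\mathrm{Ric}}+2\hat\nabla^2\omega/\omega$.
This is diagonal in the $\hat h$-orthonormal coordinate frame. With a dot for
$\ud/\ud x$,
\begin{gather*}
 Q_{\xi\xi}=0,\qquad Q_{\varphi\varphi}=-\frac{\omega^2\dot\psi}{\ell},\qquad
 Q_{xx}=-\frac{2\omega\dot\omega\psi}{\ell}
 -\dot\psi\left(\frac{\omega^2}{\ell}-\frac{2a}{\omega}\right),\\
 R=\omega^2\hat R+4\omega\hat\Delta\omega-6\dot\omega^2
 =-6\dot\omega^2-2\omega^2\dot\psi
 \left(\frac{\omega^2}{\ell}-\frac{2a}{\omega}\right).
\end{gather*}
For $x\le1$ we have $\ell\le1$ and $\omega^3\ge(4/5)^3>2a$, so the expression in
parentheses is positive. Hence $Q\ge0$ and $R\ge-6a^2$.

Multiply the metric by $(aL)^2$. Then $R\ge2\Lambda_0\ge2\Lambda$, so the WEC
holds. For $x\ge1$, $\ell$ is constant and $\dot\omega=-a$, and the metric is the
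cusp with constant $\Lambda_0$ and $Y\propto1/\omega$. There the
$\varphi$-circles have length $2\pi aL\ell/\omega$, which increases from $O(a)$
to infinity as $\omega\to0$.

Choose a simple closed geodesic on a leaf $Y=Y_0<Y_b-\delta$. For small $a$, some
$\varphi$-circle with $x>1$ has the same length. A suitable identification
$(\xi,\varphi)\sim(\xi+\xi_0,\varphi+\varphi_0)$ then makes the two flat tori
isometric. After a rescaling of $t$, the two metrics coincide near these tori and
can be joined. This proves existence for $\epsilon=1,0$.

\subsection{Hyperbolic exteriors}

For $\epsilon=-1$ we first build a core that depends only on the leaf.

\begin{proposition}\label{prop:core}
Let $(\Sigma,\gamma)$ be a closed orientable hyperbolic surface. There are a
compact manifold $\Omega_0$ bounded by $\Sigma$, and a smooth static metric on
$\Omega_0\cup([0,\infty)\times\Sigma)$ with $N>0$ and $Q>0$, which for large $r$
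has the form \eqref{eq:collar} with
\[
 s_r=Y^2\gamma,\qquad Y=C\sqrt r,\qquad V''=3/Y^2
\]
for some constant $C>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the central region.} The unit three-sphere contains closed embedded
minimal surfaces of every genus \cite{Lawson}. Take one diffeomorphic to
$\Sigma$, and let $\Omega_0$ be one of its sides with a thin collar of constant
width removed. Along outward parallel surfaces $H'=-|\II|^2-2$, so
$\partial\Omega_0$ has $H>0$. With $N=1$ we have $Q=2h$. Gaussian coordinates
outside $\Omega_0$ put the metric in the form \eqref{eq:collar}, with $V=1$, for
$0\le r\le3\delta$.

\emph{Step 2: the leaves.} We continue $s_r$ to all $r\ge0$, leaving it unchanged
on $[0,\delta]$, so that $\mathcal F:=\theta'+|\chi|^2<0$. Write
$s_r=y^2\gamma_r$, where $\gamma_r$ has the area form of $\gamma$ and $y$ depends
on $r$ and on the point of $\Sigma$. With $\sigma=\frac12\gamma_r^{-1}\gamma_r'$,
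\begin{equation}
 \theta=\frac{2y'}{y},\qquad \mathcal F=\frac{2y''}{y}+|\sigma|^2.
\end{equation}
At $r=0$ we have $y'>0$ and $\mathcal F=-2$. For small $\delta$, therefore,
$y'>0$ and $(2y''/y)(r)+|\sigma|^2(\bar r)<0$ at each point of $\Sigma$, for all
$r,\bar r\in[0,3\delta]$. Replace $\gamma_r$ by $\gamma_{f(r)}$, where $f=r$ on
$[0,\delta]$, $0\le f'\le1$, and $f$ is constant for $r\ge2\delta$. This keeps
$\mathcal F<0$ and makes $\sigma=0$ for $r\ge2\delta$.

Extend $y$ smoothly beyond $r=2\delta$ to a function $y_1$ with $y_1''<0$ and
$\int_{2\delta}^\infty|y_1''|\,\ud r<y'(2\delta)/2$. Then $y_1$ grows at least
linearly. Let $y_2=C\sqrt r$, with $C$ so large that $y_2>y_1+1$ at $r=2\delta$.
For $r\ge2\delta$ use the smoothed minimum
\begin{equation}
 y=\tfrac12\left[y_1+y_2-\beta(y_1-y_2)\right],\label{eq:min}
\end{equation}
where $\beta$ is smooth and convex, with $\beta(u)=|u|$ for $|u|\ge1$. As
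$|\beta_u|\le1$,
\[
 2y''=(1-\beta_u)y_1''+(1+\beta_u)y_2''-\beta_{uu}(y_1'-y_2')^2<0.
\]
This function equals $y_1$ near $r=2\delta$ and $C\sqrt r$ for all $r$ beyond
some $r_1$. It is positive by concavity.

For $r\ge r_1$ the condition $\mathcal F<0$ reads $|\sigma|^2<1/(2r^2)$. Join
$\gamma_{r_1}$ to $\gamma$ by a smooth path of metrics with fixed area form, for
example by normalising their linear interpolation. Traverse this path smoothly,
starting and ending at rest, with $|\sigma|\le1/(2r)$. Since $\int^\infty\ud r/r$
diverges, this can be completed at a finite $r_2$. Thus $s_r=C^2r\gamma$ for
$r\ge r_2$.

\emph{Step 3: the lapse.} By Eq.~\eqref{eq:Qcollar}, $Q(e,e)>0$ for every
positive $V$. So $Q>0$ exactly when the Schur complement
\[
 Q^{\top}+\mathcal F^{-1}(\dv\chi-\ud\theta)\otimes(\dv\chi-\ud\theta)
\]
is positive definite. The factors of $V$ have cancelled in the second term. With
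$V=1+v$, the complement therefore has the form
\begin{equation}
 \tfrac12v''I+M_0+vM_1+v'M_2,\label{eq:schur}
\end{equation}
where the $M_i$ depend only on the family $s_r$. On $[0,\delta]$ we have $M_0>0$,
because $v=0$ gives the metric of Step 1.

Let $c$ exceed the operator norms of the $M_i$ on $[0,r_2+1]\times\Sigma$. Let
$\zeta(r)\ge0$ be smooth, zero near $r=0$ and equal to $1$ for $r\ge\delta$.
Solve
\[
 v''=2c\,(\zeta+v+v'),\qquad v(0)=v'(0)=0.
\]
Then $v$ vanishes near $r=0$, and $v,v'\ge0$. On $[0,r_2+1]$ the expression
\eqref{eq:schur} is at least $c\zeta I+M_0$, which is positive.

For $r\ge r_2$ we have $(Y^2)''=0$ and $J'=Y^2V''$, so by Eq.~\eqref{eq:sym} the
remaining condition is $Y^2V''>2$. It holds on $[r_2,r_2+1]$. It is preserved if
we interpolate $Y^2V''$ to the value $3$ on that interval and keep this value
afterwards. The function $V$ remains positive, being nondecreasing.
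\end{proof}

It remains to attach the core to a given exterior with $3m+Y_b>0$. For a
symmetric metric define
\begin{equation}
 p=\sqrt V\,Y',\qquad q=\frac{J}{2Y\sqrt V}.
\end{equation}
Both are invariant under the homothety $(t,r,Y)\to\lambda(t,r,Y)$ and under the
coordinate change $(t,r,V)\to(t/\lambda,\lambda r,\lambda^2V)$. Both operations
preserve $Q>0$. In the core $V\sim3C^{-2}r\ln r$ and $J\sim3r$, so
\begin{equation}
 p\sim\tfrac12\sqrt{3\ln r}\to\infty,\qquad
 q\sim\tfrac12\sqrt{3/\ln r}\to0.\label{eq:pq}
\end{equation}

Continue the exterior slightly inwards, to $Y_*<Y_b$, keeping $V>0$ and
$3m+Y_*>0$. There
\[
 p_*=\sqrt{V(Y_*)},\qquad q_*=\frac{3m+Y_*}{Y_*\sqrt{V(Y_*)}}>0.
\]
The sign of $q_*$ is the only place where Eq.~\eqref{eq:main} is used. By
Eq.~\eqref{eq:pq}, we can cut the core at a radius where $p>p_*$ and $q<q_*$.
Using the two rescalings and a shift of $r$, we join it to the leaf $Y=Y_*$ with
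$Y$ and $V$ continuous. Going outwards across the junction, $Y'$ jumps down and
$J$ jumps up. Thus $Y$ is concave and $J-2r$ is nondecreasing, as the NEC
requires.

We smooth the junction within an interval of small length $\delta$, lying inside
$Y<Y_b$. Both pieces extend smoothly over this interval. Replace $Y$ by their
smoothed minimum $\tilde Y$, as in Eq.~\eqref{eq:min}, with $\beta(u)=|u|$
outside a sufficiently small neighbourhood of $0$. Replace $J$ by
$\tilde J=(1-\zeta)J_{\rm in}+\zeta J_{\rm out}$, where $\zeta$ now increases
smoothly from $0$ to $1$ across the interval. Then $\tilde Y$ is concave, and
$\tilde J'\ge2$ because $J_{\rm out}>J_{\rm in}$ there.

Define $\tilde V$ by integrating $(\tilde V/\tilde Y^2)'=\tilde J/\tilde Y^4$
inwards from the exterior. It is positive for small $\delta$, and the NEC holds
by Eq.~\eqref{eq:sym}. On the inner side of the interval, $\tilde V=V+a Y^2$ with
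a constant $a=O(\delta)$. We cut off the term $aY^2$ over a fixed interval in the
symmetric part of the core. There $Q>0$, so the NEC persists for small $\delta$.
The result is a smooth horizonless source, and the proof of
Theorem~\ref{thm:main} is complete. \qed

\medskip

Some hyperbolic sources also obey the WEC. Take one of the bodies just built, for
an exterior with $m>0$ and constant $\Lambda_1<0$. Choose $\Lambda<\Lambda_1$
with $2\Lambda\le\min_\Omega R$. Relative to $\Lambda$ the body has $\rho\ge0$,
and the old exterior has constant density $(\Lambda_1-\Lambda)/8\pi$. Let this
density decrease smoothly to zero, with $r=Y$ as in Sec.~\ref{sec:planar}. This
only increases $V$, and it preserves the WEC. After a homothety we conclude that,
for every $\Lambda<0$ and every closed hyperbolic leaf, some exterior has a
horizonless source obeying the WEC. The hypothesis $\Lambda\ge0$ in
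Theorem~\ref{thm:main}(iii) is therefore optimal in every genus.

\section{Conclusion}

We have determined which spherical, planar and hyperbolic vacuum fields can be
produced by a compact static body obeying the NEC. The answer,
Eq.~\eqref{eq:main}, involves only $\epsilon$ and $m/Y_b$. Its necessity comes
from a mass formula that takes over the role of the TOV equation when the source
has no symmetry, and its sufficiency from direct constructions.

For $\Lambda\ge0$, the WEC violation found in Ref.~\cite{MLM} is thus forced by
the exterior field, and it is always a violation of the NEC. Negative density in
the static frame, on the other hand, can be avoided by breaking the symmetry. For
$\Lambda<0$, bodies of every genus can obey the WEC. At the other end of the mass
range, the Buchdahl--Andr\'easson limit cannot be exceeded by giving up the
spherical symmetry of the interior.

Some questions remain. For hyperbolic exteriors with $\Lambda<0$, we have found
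the exact range of masses for the NEC but not for the WEC. Our sources are
anisotropic and are specified through their metrics, and we do not claim that
they obey the dominant energy condition or derive from a Lagrangian. We have also
not treated rotating bodies, or infinite sources that are neither symmetric nor
periodic.

\end{document}
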